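\documentclass[prx,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\Tone}{\ensuremath{T_1}}
\newcommand{\umsq}{\ensuremath{\mu\mathrm{m}^2}}
\newcommand{\us}{\ensuremath{\mu\mathrm{s}}}
\newcommand{\Gs}{\ensuremath{\Gamma_{*}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Merged-Element Transmons: Defect Statistics and Junction Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We have calculated the probability distribution of the qubit relaxation rate caused by two-level systems in a tunnel barrier. The calculation uses the standard tunneling model at second order and retains counter-rotating terms and interference between defects. For any phonon environment, dividing the barrier into $m$ pieces lowers every quantile of the rate by a factor of at least $m^2$, where the participation model predicts $m$. A single scale fixes the median rate to within a factor of 1.40. Both bounds are sharp. Published lifetimes of merged-element transmons were previously used to place the junction limit of a 0.03~\umsq\ transmon above 4.1~ms. For barrier defects, the same data give an estimated lower limit of 150~ms on the median \Tone, or 23~ms at 95\% confidence with worst-case interference. The estimate corresponds to an effective loss tangent of $1.3\times10^{-8}$, a third of the lowest direct bound known to us.
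\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The transmon qubit \cite{Koch} is usually built around an amorphous tunnel barrier with a bulk loss tangent near $10^{-3}$ \cite{Martinis}. The cost of this barrier is hard to measure, since it holds only a percent or two of the electric energy. The merged-element transmon (MET) stores most of its energy in the junction and is a much more sensitive probe \cite{Zhao,Mamin,Daum}. Mamin \textit{et al.}\ \cite{Mamin} measured a mean \Tone\ of 89.9~\us\ in their best MET. Scaling by an area ratio of 46, they concluded that a conventional junction would allow at least 4.1~ms, a quality factor $Q\approx10^8$. Little of this margin remains. Transmon lifetimes now exceed a millisecond \cite{Bland}, and $Q=3.8\times10^7$ has been reported \cite{Record}.

Linear scaling is not expected to hold when the loss comes from a few discrete two-level systems (TLS). Martinis \textit{et al.}\ \cite{Martinis} showed that small junctions avoid TLS statistically, and M\"uller \textit{et al.}\ \cite{Muller} estimated the statistics of the rate for sparse, identical TLS with separate baths. In that picture the nearest TLS has a detuning inversely proportional to the area, which suggests a quadratic law. This argument cannot simply be carried from an MET to a small junction. There the nearest strongly coupled TLS is typically detuned by more than the qubit frequency, so the rotating-wave approximation fails. The TLS also lie within one acoustic wavelength of each other, so their rates do not add. Here we prove a quadratic law that includes both effects, and use it to strengthen the junction limit. No new measurements or simulations are reported.

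\section{\label{sec:model}Model and Assumptions}

We use the standard tunneling model \cite{Phillips} at zero temperature. A qubit of angular frequency $\omega$ couples to TLS with frequencies $\Omega_j$ and mixing angles $\theta_j$. These couple in turn to phonon modes $c_k$ of frequency $\omega_k$. In the TLS eigenbasis the interaction is
\begin{align}
H_{\rm int}/\hbar={}&\sum_j(\tau_j^x+\cot\theta_j\,\tau_j^z)\nonumber\\
&\times\Big[g_j\sigma^x+\sum_k\kappa_{jk}(c_k+c_k^\dagger)\Big].
\label{eq:H}
\end{align}
The modes are the real standing waves of the whole device, and their form is left arbitrary.

The qubit can decay by emitting a phonon at $\omega$ through a virtual TLS excitation. The two time orderings give the amplitude
\begin{equation}
\sum_j g_j\kappa_{jk}\Big[\frac{1}{\omega-\Omega_j}-\frac{1}{\omega+\Omega_j}\Big]
=-\sum_j\frac{g_j\kappa_{jk}}{x_j},
\end{equation}
where the effective detuning is
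\begin{equation}
x_j=\frac{\Omega_j^2-\omega^2}{2\Omega_j}.
\label{eq:x}
\end{equation}
The two orderings of the $\tau^z$ terms have denominators $\pm\omega$ and cancel. The matrix $2\pi\sum_k\kappa_{ik}\kappa_{jk}\delta(\omega-\omega_k)$ is positive semidefinite, so it can be written as $\bm b_i\cdot\bm b_j$. The real vector $\bm b_j$ lists the amplitudes with which TLS $j$ radiates into the available acoustic channels. The golden rule then gives
\begin{equation}
\Gamma=|\bm X|^2+D,
\label{eq:rate}
\end{equation}
with
\begin{equation}
\bm X=\sum_j\frac{g_j\bm b_j}{x_j},\qquad
D=\sum_j\frac{g_j^2\gamma'_j}{x_j^2}.
\end{equation}
We have added rates $\gamma'_j\ge0$ to allow for channels private to each TLS. The total damping rate of a TLS, evaluated at the qubit frequency, is $\gamma_j=|\bm b_j|^2+\gamma'_j$. Setting $\bm b_j=0$ gives the familiar model of independent baths.

We make three assumptions about the ensemble.

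(i) The TLS form a Poisson process with intensity $d\Omega\,d\nu$ on $\Omega>0$. The measure $\nu$ describes position, orientation, mixing angle and any other property that determines $|g|$, $\bm b$ and $\gamma'$. The density of states is thus flat in $\Omega$.

(ii) The signs of the $g_j$ are independent and equally likely. This expresses the equal probability of a defect and its inverted image, which has the opposite electric dipole and the same elastic dipole.

(iii) The rate \Gs\ defined by
\begin{equation}
\sqrt{\Gs}=\pi\int|g|\sqrt{\gamma}\,d\nu
\label{eq:scale}
\end{equation}
is finite and nonzero.

The standard tunneling model satisfies all three, as evaluated in Sec.~\ref{sec:spectroscopy}. Given Eq.~(\ref{eq:rate}) and these assumptions, the results of Sec.~\ref{sec:statistics} are exact. Departures from the model are considered in Sec.~\ref{sec:corrections}.

\section{\label{sec:statistics}Loss Statistics and Area Scaling}

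We first need the distribution of the detunings. Inverting Eq.~(\ref{eq:x}) gives $\Omega=x+\sqrt{x^2+\omega^2}$, so that $d\Omega=(1+x/\sqrt{x^2+\omega^2})\,dx$. The weights at $x$ and $-x$ sum to 2. For any even function $f\ge0$, therefore,
\begin{equation}
\int_0^\infty f\big(x(\Omega)\big)\,d\Omega=\int_{-\infty}^{\infty}f(x)\,dx .
\label{eq:boole}
\end{equation}
This is the classical Cauchy--Schl\"omilch substitution \cite{Glasser}. Here it shows that the counter-rotating terms compensate exactly for the absence of TLS below zero frequency.

Equation~(\ref{eq:boole}) gives
\begin{equation}
\iint\min\Big(1,\frac{g^2\gamma}{yx^2}\Big)\,d\Omega\,d\nu
=\frac{4}{\pi}\sqrt{\frac{\Gs}{y}}
\label{eq:finite}
\end{equation}
for any rate $y>0$. Since this is finite, $\sum_jg_j^2\gamma_j/x_j^2$ converges with probability one \cite{Kingman}. By (ii), so does the series for $\bm X$.

Next we compute a joint transform of $\bm X$ and $D$, taking the number of channels to be finite for the moment. Let $\xi$ be a standard normal variable, $\bm k$ a fixed vector and $\lambda\ge0$. After averaging over its sign, each TLS contributes to $\exp(i\bm k\cdot\bm X-\lambda^2D/2)$ the factor
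\begin{equation}
F=\E_\xi\cos\Big[\frac{g}{x}\big(\bm k\cdot\bm b+\lambda\sqrt{\gamma'}\,\xi\big)\Big].
\end{equation}
For a Poisson process, $\E\prod_jF_j=\exp[-\iint(1-F)\,d\Omega\,d\nu]$ \cite{Kingman}. Using Eq.~(\ref{eq:boole}) and $\int_{-\infty}^\infty[1-\cos(c/x)]\,dx=\pi|c|$, we obtain
\begin{align}
&\E\,e^{i\bm k\cdot\bm X-\lambda^2D/2}\nonumber\\
&\quad=\exp\Big[-\pi\int|g|\,\E_\xi\big|\bm k\cdot\bm b+\lambda\sqrt{\gamma'}\,\xi\big|\,d\nu\Big].
\label{eq:joint}
\end{align}

Now set $\bm k=\lambda\bm G$, where $\bm G$ has independent standard normal components, and average over $\bm G$. The left side becomes $\E\,e^{-\lambda^2\Gamma/2}$. The right side becomes $\E\,e^{-\lambda W}$, with
\begin{equation}
W=\pi\int|g|\,\E_\xi\big|\bm G\cdot\bm b+\sqrt{\gamma'}\,\xi\big|\,d\nu .
\label{eq:W}
\end{equation}
For a further independent standard normal variable $N$, one has $\E_N\exp(-\lambda^2W^2/2N^2)=e^{-\lambda W}$. Thus $\Gamma$ and $W^2/N^2$ have the same Laplace transform and hence the same distribution. It follows that
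\begin{equation}
P(\Gamma>y)=\E\,\phi_y(W),\quad
\phi_y(w)=\erf\Big(\frac{w}{\sqrt{2y}}\Big).
\label{eq:law}
\end{equation}
The case of infinitely many channels follows by keeping the first $n$ and letting $n\to\infty$. The truncated rate increases to $\Gamma$, and the truncated $W$ converges in mean by (iii) and dominated convergence.

Two features of Eq.~(\ref{eq:law}) give the area law. The function $\phi_y$ is concave for $w\ge0$, and $W$ is additive over the barrier even though $\Gamma$ is not. Divide the barrier into $m$ pieces in any way. Let $\Gamma_i$ be the rate due to the TLS in piece $i$ alone, and let $W_i$ be the corresponding part of the integral in Eq.~(\ref{eq:W}). Then
\begin{align}
P(\Gamma>m^2y)&=\E\,\phi_y\Big(\frac1m\sum_iW_i\Big)\nonumber\\
&\ge\frac1m\sum_i\E\,\phi_y(W_i).
\end{align}
Each term on the right is $P(\Gamma_i>y)$. If $\Gamma_{\rm piece}$ is the rate for a piece chosen uniformly at random, we have shown that
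\begin{equation}
P(\Gamma_{\rm piece}>y)\le P(\Gamma>m^2y)\quad\text{for all }y>0.
\label{eq:main}
\end{equation}
This is our main result. Every quantile of the rate falls by a factor of at least $m^2$, whatever the dipole distribution, the acoustic environment or the size of the pieces.

The same concavity bounds the distribution itself. For each TLS, $Z=(\bm G\cdot\bm b+\sqrt{\gamma'}\xi)/\sqrt\gamma$ is a standard normal variable. By Eq.~(\ref{eq:W}), $W$ is an average of $\sqrt{\Gs}\,|Z|$ over $\xi$ and over the probability measure $\pi|g|\sqrt\gamma\,d\nu/\sqrt{\Gs}$. Jensen's inequality applied to this average gives
\begin{equation}
\E\,\phi_y(W)\ge\E\,\phi_y(\sqrt{\Gs}|Z|)
=P\Big(\Big|\frac NZ\Big|<\sqrt{\frac{\Gs}{y}}\Big),
\end{equation}
where $N/Z$ has the standard Cauchy distribution. Applied instead to the average over $\bm G$, it gives $\E\,\phi_y(W)\le\phi_y(\E W)$, with $\E W=\sqrt{2\Gs/\pi}$. Together these yield
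\begin{equation}
\frac2\pi\arctan\sqrt{\frac{\Gs}{y}}\ \le\ P(\Gamma>y)\ \le\ \erf\sqrt{\frac{\Gs}{\pi y}} .
\label{eq:sandwich}
\end{equation}
Since $\erf(0.4769)=1/2$, the median obeys
\begin{equation}
\Gs\le\Gamma_{\rm med}\le1.40\,\Gs .
\label{eq:median}
\end{equation}
For $y\gg\Gs$, both sides of Eq.~(\ref{eq:sandwich}) approach $(2/\pi)\sqrt{\Gs/y}$. Interference therefore has no effect on the fraction of very lossy junctions.

None of these inequalities can be improved. With independent baths $W$ is constant, and the upper bound in Eq.~(\ref{eq:sandwich}) is attained. With a single shared channel and $\gamma'=0$, we have $W=\sqrt{\Gs}|G|$, and the lower bound is attained. In either case identical pieces have equal $W_i$, which makes Eq.~(\ref{eq:main}) an equality.

The two extremes are the classical L\'evy and squared Cauchy laws. Stable laws of this kind are familiar for TLS in glasses \cite{Barkai}. Gaussian mixture representations are a standard tool for stable vectors \cite{ST}, and the distribution of their norm has been studied in its own right \cite{Zak}. We have not found the reduction to Eq.~(\ref{eq:law}), or the comparisons (\ref{eq:main}) and (\ref{eq:sandwich}), in earlier work on qubit loss.

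\section{\label{sec:corrections}Corrections to the Model}

Other sources, such as a piezoelectric interface, may radiate into the same phonon channels. One might worry that they partly cancel the TLS amplitude and make an MET barrier look better than it is. Suppose they add a vector $\bm h$, independent of the barrier TLS, to $\bm X$. Equation~(\ref{eq:joint}) is unchanged if each $g_j$ is multiplied by $\sqrt{\pi/2}\,\zeta_j$, with independent standard normal $\zeta_j$, because this factor has mean modulus one. With everything except the $\zeta_j$ held fixed, $\Gamma$ is then the squared length of a centered Gaussian vector. Anderson's theorem \cite{Anderson} states that such a vector is at least as likely to lie in a ball centered at the origin as in any translate of that ball. Hence
\begin{equation}
P(|\bm X+\bm h|^2+D\le y)\le P(\Gamma\le y).
\label{eq:anderson}
\end{equation}
Additional loss, whether it interferes or simply adds, can only make long lifetimes less likely.

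Equation~(\ref{eq:H}) allows one other second-order decay process. A TLS with $s=\Omega/\omega<1$ can be left excited while a phonon carries off the frequency $\omega-\Omega$. The four contributing orderings sum to $2g\kappa\cot\theta\,[1/(\omega-\Omega)-1/\omega]$. For a Debye spectrum, the phonon rate at $\omega-\Omega$ is $\gamma(1-s)^3$. The added qubit rate is then
\begin{equation}
\frac{g^2\gamma}{x^2}\,v(s)\cot^2\theta,\qquad v(s)=(1-s)^3(1+s)^2 ,
\end{equation}
with $v=0$ for $s\ge1$. The function $v$ decreases from 1 to 0. The final states differ between TLS, so these rates add.

This process can be bounded within the model of Sec.~\ref{sec:model}. Each value of $|x|$ corresponds to two frequencies, $s\omega$ and $\omega/s$ with $s<1$. By the Jacobian of Eq.~(\ref{eq:x}), the lower one has probability $s^2/(1+s^2)$. Give each TLS a label $\tilde s$, independent of $|x|$, with $P(\tilde s\le s)=s^2/(1+s^2)$, and place it at the lower frequency when $\tilde s\le s$. This reproduces the ensemble, and every TLS below $\omega$ has $v(s)\le v(\tilde s)$. The added rate is therefore no larger than that of a private channel $\gamma'=\gamma v(\tilde s)\cot^2\theta$, whose distribution does not depend on $|x|$.

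In the standard tunneling model, $\theta$ enters Eq.~(\ref{eq:scale}) with weight $\sin\theta\,d\theta$ on $(0,\pi/2)$. The private channel multiplies $\sqrt{\Gs}$ by the average over $\tilde s$ of
\begin{equation}
\int_0^{\pi/2}\!\!\sqrt{\sin^2\theta+v\cos^2\theta}\,d\theta
\le1+\Big(\frac\pi2-1\Big)\sqrt v .
\end{equation}
The inequality holds because the integral is convex in $\sqrt v$ and the two sides agree at $v=0$ and 1. Using $(1+s)/(1+s^2)^2<1.12$, we find
\begin{equation}
\E\sqrt v=\int_0^1\frac{2s(1-s)^{3/2}(1+s)}{(1+s^2)^2}\,ds<1.12\times\frac{8}{35}.
\end{equation}
The multiplier is thus below 1.147. With phonon-assisted excitation included, Eq.~(\ref{eq:sandwich}) holds at every area if \Gs\ is replaced by $1.32\,\Gs$ in the upper bound.

Finally, the density of states need not be flat. Suppose only that the intensity is nowhere larger than $K\,d\Omega\,d\nu$, which allows for gaps and cutoffs. The probability that some TLS has $g^2\gamma/x^2>y$ is at most the mean number of such TLS. For the remaining TLS, the cross terms in $\Gamma$ average to zero by (ii), and we apply Markov's inequality. The sum of the two estimates is at most $K$ times the integral in Eq.~(\ref{eq:finite}), so
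\begin{equation}
P(\Gamma>y)\le\frac{4K}{\pi}\sqrt{\frac{\Gs}{y}} .
\label{eq:nonflat}
\end{equation}
The quantiles are still bounded by a multiple of \Gs, although the constant is larger.

\section{\label{sec:spectroscopy}Comparison with Qubit Spectroscopy}

The scale \Gs\ can be related to measured avoided crossings. In the standard tunneling model, $g=g_0\sin\theta\cos\eta$ and $\gamma=\gamma_0\sin^2\theta$, where $\eta$ is the angle between an isotropically oriented dipole and the field. The mixing angles have weight $(\sigma A/2\pi)\,d\theta/\sin\theta$. Here $A$ is the junction area and $\sigma$ is the TLS density defined in Ref.~\cite{Martinis}. In terms of the largest splitting $S=g_0/\pi$, Eq.~(\ref{eq:scale}) becomes
\begin{equation}
\Gs=\Big(\frac{\pi}{4}\sigma AS\Big)^2\gamma_0 .
\label{eq:stm}
\end{equation}

Measured densities are $\sigma=0.5$--1~GHz$^{-1}\,\mu$m$^{-2}$ \cite{Martinis,NG}, and splittings up to about 30~MHz were shown in Ref.~\cite{Mamin}. With $A=1.9$~\umsq\ and an illustrative TLS lifetime $1/\gamma_0=100$~ns, we obtain $1/\Gs=50$--200~\us. This is only an order-of-magnitude check, but it shows that detuned barrier TLS can account for much of the loss in an MET. Daum \textit{et al.}\ \cite{Daum} reached a similar conclusion experimentally for METs with low surface participation.

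The participation model does describe the ensemble mean of the golden-rule rate. Once the TLS linewidths are restored, this mean is $2\pi\int g^2d\nu=\pi^2\sigma AS^2/3$, which is linear in $A$. For the same parameters it is several hundred times \Gs, because it is dominated by rare resonances. A long-lived MET measures a typical rate, which should not be scaled as though it were the mean.

Equation~(\ref{eq:rate}) fails inside an avoided crossing or a TLS linewidth. The mean number of TLS with $|x|<|g|$ is $\pi\sigma AS/4$, or 0.02--0.05 for the MET, and the mean number with $|x|<\gamma$ is below 0.01. Both are about 60 times smaller in a conventional junction. Strongly coupled junction TLS typically live for microseconds or less \cite{Shalibo}, so a resonant MET is short-lived whether or not Eq.~(\ref{eq:rate}) gives its rate accurately. We therefore neglect these corrections when counting long-lived devices. This is a physical approximation and is not covered by the bounds above.

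\begin{table*}[t]
\caption{Annealed METs of Ref.~\cite{Mamin}, scaled to a transmon with junction area 0.030~\umsq, junction capacitance 1.3~fF and total capacitance 60~fF. The area, $f_{01}$, $E_J/E_C$ and \Tone\ are published values. The capacitance $C_A$ follows from $hf_{01}=\sqrt{8E_JE_C}-E_C$. The last three columns use Eq.~(\ref{eq:transfer}). Each row is one sample of a stochastic lower bound, and is not a guarantee for an individual junction.}
\label{tab:devices}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|ccc|}
\hline\hline
Qubit & $A$ & $f_{01}$ & $E_J/E_C$ & Mean \Tone & $C_A$ & $m$ & Linear rule & \multicolumn{3}{c|}{Quadratic rule}\\
 & (\umsq) & (GHz) & & (\us) & (fF) & & (ms) & \ $\tau$ (ms)\ & \ $Q$ ($10^9$)\ & \ $\tan\delta$ ($10^{-8}$)\ \\
\hline
J7 & 1.9 & 3.748 & 25 & 87.4 & 67.9 & 63 & 4.9 & 306 & 7.2 & 0.64\\
K7 & 1.9 & 3.747 & 27 & 88.1 & 70.8 & 63 & 4.7 & 296 & 7.0 & 0.66\\
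J4 & 1.4 & 3.808 & 21 & 89.9 & 60.8 & 46 & 4.1 & 188 & 4.5 & 1.03\\
K5 & 1.9 & 3.771 & 27 & 50.3 & 70.4 & 63 & 2.7 & 170 & 4.0 & 1.14\\
J6 & 1.9 & 3.758 & 24 & 38.1 & 66.3 & 63 & 2.2 & 137 & 3.2 & 1.43\\
\hline\hline
\end{tabular}
\end{table*}

\section{\label{sec:implications}Implications for Small-Junction Transmons}

How long a lifetime do the MET measurements imply for a small junction? Consider an MET with area $A$ and total capacitance $C_A$, and a transmon at the same frequency with area $a=A/m$ and total capacitance $C_a$. We assume that the small junction is statistically equivalent to a piece of the MET barrier, in both its defects and their phonon environment. This takes the place of the assumption of equal loss tangents in Ref.~\cite{Mamin}. Equal barrier thicknesses $d$ are not needed, since $g\propto1/d$ and $\nu\propto d$ cancel in Eq.~(\ref{eq:W}) at fixed volume density.

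The voltage matrix element of a transmon is $\sqrt{\hbar\omega/2C}$, so $g^2\propto1/C$. Let $T_a=1/\Gamma$ be the lifetime that barrier TLS alone would allow in the small junction. Equations~(\ref{eq:main}) and (\ref{eq:anderson}) give
\begin{equation}
P(T_a\ge t)\ge P(\tau\ge t),\quad
\tau=m^2\frac{C_a}{C_A}\,T_1^{\rm MET},
\label{eq:transfer}
\end{equation}
for every $t$. Here $T_1^{\rm MET}$ is the measured lifetime, including all other losses. No TLS density, dipole moment or linewidth enters this relation.

Mamin \textit{et al.}\ measured eight annealed METs and tabulated the best five. Their scaled lifetimes are given in Table~\ref{tab:devices}. For qubit J4 the linear rule reproduces the published 4.1~ms, while Eq.~(\ref{eq:transfer}) gives 188~ms. Whatever the three unlisted values are, the sample median of $\tau$ is at least 153~ms. This corresponds to $Q=3.6\times10^9$ and an effective loss tangent of $1.3\times10^{-8}$.

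To account for the small sample, we treat the eight devices as independent draws at a common frequency. We also take each time-averaged \Tone\ to represent one configuration of barrier TLS. By Eq.~(\ref{eq:transfer}), the eight values of $\tau$ can be paired with eight independent copies of $T_a$, each at least as large as its partner. A ninth copy is equally likely to take any rank among the nine, so it exceeds the fifth largest of the other eight with probability $5/9$. A new small junction therefore exceeds the fifth largest $\tau$, denoted $\tau_{(5)}$, with probability at least $5/9$. This probability includes the sampling of the METs. The data give $\tau_{(5)}\ge137$~ms.

We can also obtain a confidence bound that allows the interference to differ arbitrarily between the two kinds of junction. It requires only that their single-TLS statistics agree. With \Gs\ now referring to the small junction, Eqs.~(\ref{eq:scale}), (\ref{eq:sandwich}) and (\ref{eq:anderson}) give
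\begin{equation}
P(\tau\ge t)\le q(t)=\frac2\pi\arctan\frac{1}{\sqrt{\Gs t}} .
\end{equation}
Five or more successes in eight trials have probability below 0.05 when the success probability is at most 0.289. With 95\% confidence, then, $q(\tau_{(5)})\ge0.289$, or
\begin{equation}
1/\Gs\ge0.238\,\tau_{(5)}>32~\text{ms}.
\label{eq:conf}
\end{equation}
By Eq.~(\ref{eq:median}), the median of $T_a$ exceeds 23~ms. For independent baths we may use $q(t)=1-\erf\sqrt{\Gs t/\pi}$, which gives $1/\Gs\ge0.566\,\tau_{(5)}$ and a median above 55~ms. Table~\ref{tab:limits} collects these limits.

\begin{table}[b]
\caption{Lower limits, in ms, on the median lifetime allowed by barrier TLS in the transmon of Table~\ref{tab:devices}. The second row takes the least favorable interference separately in the two junctions. Values in parentheses include the factor 1.32 for phonon-assisted excitation.}
\label{tab:limits}
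\centering
\begin{tabular}{|l|c|c|}
\hline\hline
Phonon baths & Sample estimate & 95\% confidence\\
\hline
Independent & 153 (116) & 55 (41)\\
Arbitrary & 109 (83) & 23 (17)\\
\hline\hline
\end{tabular}
\end{table}

A long median does not protect every device. By Eq.~(\ref{eq:sandwich}), the fraction of junctions with $T_a<t$ is at most $(2/\pi)\sqrt{\Gs t}$, and approaches this value for small $t$. Equation~(\ref{eq:conf}) limits the fraction below 1~ms to 12\% at 0.03~\umsq\ and 4\% at 0.01~\umsq. The median lifetime improves with the square of the area ratio, but this fraction improves only with its first power.

The strongest earlier limit known to us is $\tan\delta\lesssim4\times10^{-8}$, obtained by Kim \textit{et al.}\ \cite{Kim} with a Cooper-pair box. Taken at face value, it corresponds to 49~ms for the transmon considered here. It comes from the best operating frequencies of one device \cite{Kim,Zaretskey}, and so does not determine the TLS loss of a typical junction. Our estimate for the median is three times longer, and our best-device value is six times longer. All the sample estimates in Table~\ref{tab:limits} exceed 49~ms, although the more conservative confidence bounds do not. The METs of Daum \textit{et al.}\ \cite{Daum} reach 131~\us\ with 2.5~\umsq\ of junction area and would give larger values of $\tau$. We have left them out because their operating frequencies were selected for long \Tone, so they are not random draws.

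These numbers have several limitations. They use a flat density of states up to frequencies of order $1/\sigma a$, which is many tens of GHz. This is part of the standard model, but to our knowledge it has not been tested in tunnel barriers. Equation~(\ref{eq:nonflat}) bounds the effect of a departure on the small junction. The numbers also refer to annealed oxide, and the unannealed METs of Ref.~\cite{Mamin} had a median lifetime about 3.5 times shorter. If additional annealed devices went unmeasured because of barrier TLS, they would have to be counted in the sample.

The quadratic law also applies only to TLS loss. A mechanism with an area-independent loss tangent still scales linearly, and for such a mechanism we do not improve on Ref.~\cite{Kim}. Adding the largest rate allowed by that measurement to $1/\tau_{(5)}$ gives a combined junction limit of 36~ms.

\section{\label{sec:conclusion}Conclusion}

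We have shown that, at second order in the standard tunneling model, the typical relaxation rate due to barrier TLS falls at least as the square of the junction area. The result holds at every quantile and for any phonon environment, and it remains valid when the nearest TLS is detuned by more than the qubit frequency. Applied to existing MET data, it raises the estimated limit from barrier TLS in a 0.03~\umsq\ transmon from 4.1~ms for the best device to about 150~ms for the median device. The corresponding quality factor is roughly a hundred times that of the best present transmons. Lifetime measurements on more METs, at frequencies chosen without regard to \Tone, would narrow the gap between this estimate and its confidence bound.

\end{document}
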